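\documentclass[twocolumn,amssymb,nobibnotes,aps,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{How Much Red/Blue Asymmetry Can Light Propagation Produce in Matter-Wave Superradiance?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Superradiant Rayleigh scattering from a condensate \cite{inouye} is weaker with a blue-detuned pump than with a red-detuned one \cite{exp}. Answering a Comment by Ketterle \cite{comment}, Deng, Hagley and Payne \cite{reply} argued that this asymmetry arises during the initial growth, from the propagation of the generated light \cite{deng}. Their Reply gave no formula for it. Kampel {\it et al.} \cite{kampel} later found that one-dimensional propagation theory is symmetric. They estimated pump lensing numerically for their own cloud and attributed their data to light-assisted collisions, an explanation supported by Ref.~\cite{luo}. Other work has simulated self-focusing \cite{zhu}, treated Raman initiation in three dimensions \cite{sorensen}, and bounded collective decay by the optical depth \cite{rusconi}. To our knowledge, it has remained unknown how large an asymmetry three-dimensional propagation can produce.

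We answer this question for the initial stage in a side-pumped condensate of arbitrary shape. Let $\varphi_0$ be the refractive phase shift along the cloud. At all times, reversing the detuning has no more effect than rescaling the pump by $e^{\pm4\varphi_0/\pi}$. The thresholds differ by at most the factor $e^{2\varphi_0/\pi}$, whatever gain is used to define them. The asymmetry can nevertheless be large: in a long condensate the threshold ratio grows linearly with $\varphi_0$, and for the onset threshold no shape gives faster growth. We set up the model in point 1 and prove these statements in points 2--5.

{\it 1. Propagation model.\;}
Consider a cloud of finite size and bounded density $n(\boldsymbol\rho,z)$, with long axis $z$. A uniform pump crosses it from the side, with detuning $\Delta$ (negative for red) and single-atom Rayleigh rate $R(t)$. We linearize the Maxwell-Schr\"odinger equations \cite{zobay} in one end-fire field $B$ and its recoil mode, keeping diffraction:
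\begin{align}
\partial_zB&=\frac{i}{2k}\nabla_\perp^2B+i\beta nB+\tfrac12\sqrt{\sigma Rn}\,f,\nonumber\\
\partial_tf&=-\gamma f+\tfrac12\sqrt{\sigma Rn}\,B+\text{noise}.\label{model}
\end{align}
Here $t$ is the retarded time, $\sigma$ the resonant cross section, $\Gamma$ the natural linewidth, and $\beta=-\sigma\Gamma/4\Delta$. The field $B$ is normalized to photon flux, and $f$ creates recoiling atoms. The pump amplitude $A$ enters through $\beta^2|A|^2=\sigma R/4$, and the phase of $\beta A$ has been absorbed in $f$. The damping $\gamma$ is the same for both detunings and comes with vacuum noise.

These equations neglect depletion, backward recoil, atomic motion, inhomogeneous line shifts and absorption. The last requires $\varphi_0\ll|\Delta|/\Gamma$. The dipole potential of the generated light is quadratic in $B$ and does not enter at this order.

Let $n_m(z)=\sup_{\boldsymbol\rho}n$, and define
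\[
d_0=\sigma\!\int\! n_m\,dz,\quad G_0=\frac{Rd_0}{4},\quad\varphi=-\frac{d_0\Gamma}{4\Delta}.
\]
Thus $d_0$ is the resonant optical density and $G_0$ is the rate-equation gain \cite{inouye}. Red and blue pumps, labeled $r$ and $b$, have $\varphi=+\varphi_0$ and $\varphi=-\varphi_0$.

We use the coordinate $\zeta\in[0,1]$ with $d\zeta=\sigma n_m\,dz/d_0$, rescale $f$ by $\sqrt{dz/d\zeta}$, and factor free diffraction out of $B$. With $C=\sqrt{n/n_m}\,e^{iz\nabla_\perp^2/2k}$ and $V=C^\dagger C$,
\begin{align}
\partial_\zeta B&=i\varphi VB+\sqrt{G_0}\,C^\dagger f,\nonumber\\
\partial_tf&=-\gamma f+\sqrt{G_0}\,CB+\text{noise}.\label{scaled}
\end{align}
The operator $V(\zeta)$ acts on transverse profiles and obeys $0\le V\le1$ for every shape.

In one dimension $C=1$, and multiplying both fields by $e^{-i\varphi\zeta}$ removes $\varphi$. This is the symmetry noted in Refs.~\cite{comment,kampel}. It holds even though the light is slow, with group delay $G_0/\gamma^2$. In three dimensions the operators $V(\zeta)$ do not commute, and this argument fails.

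Let $U(\zeta)$ be the unitary solution of $U'=i\varphi VU$ with $U(0)=1$. Define
\begin{align*}
(Tb)(\zeta)&=C(\zeta)U(\zeta)b,\\
(Kf)(\zeta)&=C(\zeta)U(\zeta)\int_0^\zeta U^\dagger C^\dagger f\,d\zeta'.
\end{align*}
Eliminating $B$ gives, without further approximation,
\begin{equation}
\partial_tf=(G_0K-\gamma)f+\sqrt{G_0}\,TB_{\rm in}+\text{noise}.\label{closed}
\end{equation}
We will use three properties of $K$:
\begin{equation}
K+K^\dagger=TT^\dagger,\quad\partial_\varphi K=iK^2,\quad\|K-K^\dagger\|\le\frac2\pi.\label{K}
\end{equation}
The first follows from the kernels. For the second, treat $i\varphi VB$ as a source in Eq.~(\ref{scaled}). This gives $K=(1-i\varphi K_0)^{-1}K_0$, where $K_0$ is the Volterra operator $K$ at $\varphi=0$. For the third, $K-K^\dagger$ is the kernel ${\rm sgn}(\zeta-\zeta')$ placed between two contractions. That kernel has the eigenbasis $e^{i(2m+1)\pi\zeta}$, $m\in\mathbb Z$, with eigenvalues $2/[i(2m+1)\pi]$.

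{\it 2. Initial growth.\;}
Let $N[R]$ be the mean number of recoiling atoms at time $t$, grown from vacuum fluctuations under the pulse $R(\cdot)$. Paraxial optics contains infinitely many spontaneous modes, so in this point only we restrict the light to a finite angular aperture. This replaces $C$ by $C\Pi$, with $\Pi$ a projector. It preserves Eq.~(\ref{K}) and makes $TT^\dagger$ trace class.

{\it For every cloud shape, aperture, pulse shape and time,}
\begin{equation}
N_b\big[e^{-4\varphi_0/\pi}R\big]\le N_r[R]\le N_b\big[e^{4\varphi_0/\pi}R\big].\label{main}
\end{equation}
The factor does not grow with the gain.

To prove this, we solve Eq.~(\ref{closed}) as in the one-dimensional theory \cite{raymer}. The recoil mode and its reservoir start empty, so only the vacuum input $B_{\rm in}$ contributes:
\[
N=\int_0^t\!G_0(t')\,e^{-2\gamma(t-t')}\Tr Z(\tau_{t'})\,dt'.
\]
Here $\tau_{t'}=\int_{t'}^tG_0\,dt''$, $Z(\tau)=WTT^\dagger W^\dagger\ge0$, and $W=e^{\tau K}$. Equation~(\ref{K}) gives $Z=\partial_\tau(WW^\dagger)$. Set $\Phi(\varphi,\tau)=\Tr(WW^\dagger-1)$ and integrate by parts:
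\begin{equation}
N=e^{-2\gamma t}\Phi(\varphi,\tau_0)+2\gamma\!\int_0^t\!e^{-2\gamma(t-t')}\Phi(\varphi,\tau_{t'})\,dt'.\label{mix}
\end{equation}

Since $\partial_\varphi K=iK^2$ commutes with $K$, we have $\partial_\varphi W=i\tau K^2W$. Also, $K^2-K^{\dagger2}=KTT^\dagger-TT^\dagger K^\dagger$. Therefore
\[
\partial_\varphi(WW^\dagger)=i\tau(KZ-ZK^\dagger).
\]
The right side is continuous in trace norm, so we may take the trace. As $Z\ge0$,
\[
|\partial_\varphi\Phi|=\tau\big|\Tr[(K-K^\dagger)Z]\big|\le\frac2\pi\,\tau\,\partial_\tau\Phi.
\]
Hence $\Phi(\varphi,\tau e^{2\varphi/\pi})$ is nondecreasing in $\varphi$, and $\Phi(\varphi,\tau e^{-2\varphi/\pi})$ is nonincreasing. For any two phases,
\[
\Phi(\varphi_1,\tau)\le\Phi\big(\varphi_2,\,e^{2|\varphi_1-\varphi_2|/\pi}\tau\big).
\]
The weights in Eq.~(\ref{mix}) are positive and independent of the pump, which proves Eq.~(\ref{main}).

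{\it 3. Onset threshold.\;}
Without input or noise, Eq.~(\ref{closed}) gives
\begin{equation}
\partial_t\|f\|^2=G_0\|T^\dagger f\|^2-2\gamma\|f\|^2.\label{rate}
\end{equation}
Some grating therefore starts to grow exactly when $\eta G_0>2\gamma$, where $\eta=\|T\|^2\le1$. The rate-equation threshold $R_{\rm 1D}=8\gamma/d_0$ is replaced by $R_{\rm th}=R_{\rm 1D}/\eta$.

{\it For every cloud shape,}
\begin{gather}
R^b_{\rm th}-R_{\rm 1D}\le e^{2\varphi_0/\pi}\big(R^r_{\rm th}-R_{\rm 1D}\big),\label{excess}\\
R^b_{\rm th}/R^r_{\rm th}\le\min\big\{e^{2\varphi_0/\pi},\ e(1+2\varphi_0/\pi)\big\},\label{linear}
\end{gather}
{\it and the same holds with $r$ and $b$ exchanged.}

Write $\tilde V=U^\dagger VU$. Then $\eta$ is the largest eigenvalue of the compact operator $T^\dagger T=\int_0^1\tilde Vd\zeta$ \cite{compact}. Let $b$ be a unit eigenvector for it, and let $Y(\zeta)=\int_0^\zeta\tilde Vb\,d\zeta'$. From $\partial_\varphi U=iU\int_0^\zeta\tilde Vd\zeta'$ we find \cite{envelope}
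\[
\partial_\varphi\eta=2\int_0^1\im\langle Y,Y'\rangle\,d\zeta.
\]
The component of $Y$ along $b$ is real and drops out. The remainder $Y_\perp$ is a closed loop, because $Y(1)=\eta b$. Expanding it in a Fourier series gives the isoperimetric inequality
\[
2\Big|\int_0^1\im\langle Y_\perp,Y_\perp'\rangle\,d\zeta\Big|\le\frac1\pi\int_0^1\|Y_\perp'\|^2d\zeta.
\]
Put $q=\langle b,\tilde Vb\rangle$, so that $\int_0^1q\,d\zeta=\eta$. Since $\tilde V^2\le\tilde V$, we have $\|Y_\perp'\|^2\le q(1-q)$. By concavity,
\begin{equation}
|\partial_\varphi\eta|\le\eta(1-\eta)/\pi.\label{iso}
\end{equation}
Equivalently, $|\partial_\varphi(\eta^{-1}-1)|\le(\eta^{-1}-1)/\pi$. Integration gives Eq.~(\ref{excess}) and the first bound in Eq.~(\ref{linear}).

For the second bound, cut $[0,1]$ into $m$ equal sections. Let $\eta_j$ be the norm of $\int\tilde Vd\zeta$ over section $j$, so that $\max_j\eta_j\le\eta\le\sum_j\eta_j$. Each section has phase shift $\varphi_0/m$, and the first bound gives $\eta_r\le me^{2\varphi_0/\pi m}\eta_b$. Now take $m=\lceil2\varphi_0/\pi\rceil$.

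The constant in Eq.~(\ref{iso}) is optimal among systems of the form (\ref{scaled}). Equality holds at $\varphi=0$ when $V$ projects onto the two-mode vector $(\sqrt\eta,\sqrt{1-\eta}\,e^{2\pi i\zeta})$ with $\eta>1/2$.

Equation~(\ref{rate}) is unchanged by any Hermitian one-body Hamiltonian for the recoiling atoms. For a given density, these bounds therefore also hold with kinetic energy, the trap, mean-field shifts and dipole potentials included.

{\it 4. Finite gain.\;}
A detector requires finite amplification. Let $R_M$ be the smallest constant Rayleigh rate at which some input beam, at some frequency, has steady-state amplitude gain $e^M$.

{\it For every cloud shape and every $M>0$,}
\begin{equation}
\Big|\ln\frac{R_M^b}{R_M^r}\Big|\le\frac{2\varphi_0}{\max(\pi,M)}.\label{finite}
\end{equation}
In particular, at fixed $\varphi_0$ the ratio tends to one at high gain.

At frequency offset $\omega$, Eq.~(\ref{scaled}) becomes
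\[
B'=\kappa VB,\quad\kappa=x+iy=i\varphi+\frac{P}{1-i\omega/\gamma},
\]
with $P=G_0/\gamma$. As $\omega$ varies, $\kappa$ traces the circle $x^2+(y-\varphi)^2=Px$. Reversing the detuning only translates this circle.

The propagator $S(\kappa)$ through the cloud is entire and nonconstant, hence unbounded, and $\|S\|\le e^{\max(x,0)}$. The value of $P$ at $R_M$ is therefore
\[
P_M=\min_{\|S(\kappa)\|\ge e^M}\frac{x^2+(y-\varphi)^2}{x},
\]
where all admissible points have $x\ge M$. At a minimizer put $\delta=y-\varphi$. Then \cite{envelope}
\begin{equation}
|\partial_\varphi\ln P_M|=\frac{2|\delta|}{x^2+\delta^2}\le\frac1x\le\frac1M.\label{slope}
\end{equation}
It remains to obtain the bound $1/\pi$ when $x<\pi$.

Choose a unit vector $b$ with $\|Sb\|=\|S\|$ at the minimizer \cite{compact}, and set $F(\kappa')=\langle S(\kappa)b,S(\kappa')b\rangle$. Inside the circle $\|S\|<e^M$, so $|F|$ is strictly smaller there than at the boundary point $\kappa$. By Hopf's boundary lemma, the product of $w=F'(\kappa)/F(\kappa)$ and the outward radius vector is real and positive. That vector is $(x+i\delta)^2/2x$, so Eq.~(\ref{slope}) becomes
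\begin{equation}
|\partial_\varphi\ln P_M|=\frac{|\im w|}{x|w|}.\label{angle}
\end{equation}

Let $B'=\kappa VB$ and $\tilde B'=-\kappa^*V\tilde B$, with $B(0)=\tilde B(0)=b$. Then $\langle\tilde B,B\rangle=1$ throughout. Because $S^\dagger Sb=\|S\|^2b$, we also have $\tilde B(1)=B(1)/\|S\|^2$. Differentiating the propagator gives $w=\int_0^1\langle\tilde B,VB\rangle d\zeta$. Define
\[
B_\pm=\tfrac12\big(e^{-\mu}B\pm e^{\mu}\tilde B\big),\qquad e^{2\mu}=\|B\|/\|\tilde B\|.
\]
These two vectors are orthogonal, $B_-$ vanishes at both ends, and $B_-'=iyVB_-+(xV-\mu')B_+$. With $h=\|B_-\|$ and $j=\im\langle B_+,VB_-\rangle$, it follows that
\begin{gather*}
hh'=x\re\langle B_+,VB_-\rangle,\\
w=\int_0^1\!\big[\langle B_+,VB_+\rangle-\langle B_-,VB_-\rangle+2ij\big]d\zeta.
\end{gather*}
The Cauchy-Schwarz inequality and $\langle B_-,VB_-\rangle\le h^2$ give $\langle B_+,VB_+\rangle\ge h'^2/x^2+j^2/h^2$. On the set where $h=0$, both $j$ and $h'$ vanish almost everywhere, and we read the right side as zero. Since $h(0)=h(1)=0$, Wirtinger's inequality $\int h'^2\ge\pi^2\int h^2$ applies:
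\begin{align*}
\re w&\ge\int_0^1\Big[\Big(\frac{\pi^2}{x^2}-1\Big)h^2+\frac{j^2}{h^2}\Big]d\zeta\\
&\ge\sqrt{\pi^2/x^2-1}\;|\im w|.
\end{align*}
Thus $|\im w|\le x|w|/\pi$. Inserting this in Eq.~(\ref{angle}) and integrating over $\varphi$ proves Eq.~(\ref{finite}).

The two kinds of threshold are related by
\begin{equation}
R_M\ge R_{\rm th}\tanh(M/2).\label{tanh}
\end{equation}
To see this, take a unit input $b$ with amplitude gain $a>1$. In the steady state, Eq.~(\ref{scaled}) gives $a^2-1=2\gamma\|f\|^2$ and $U(1)^\dagger B(1)-b=\sqrt{G_0}\,T^\dagger f$. Hence $(a-1)^2\le\eta G_0\|f\|^2=(R/R_{\rm th})(a^2-1)$, which yields Eq.~(\ref{tanh}).

{\it 5. Long condensates.\;}
A cloud guides red-detuned light and expels blue-detuned light. The influence of such guiding on gain is familiar from x-ray and fiber lasers \cite{guiding}. Here it shows that the linear growth in Eq.~(\ref{linear}) is attained.

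Let $|\beta|n=v(\boldsymbol\rho,s)$ with $s=z/L\in[0,1]$. We assume that $v$ is bounded, is not zero almost everywhere, vanishes outside a transverse disc $D$, and is Lipschitz in $s$ uniformly in $\boldsymbol\rho$. Thomas-Fermi clouds and uniform cylinders both qualify. We fix $v$, $|\Delta|$ and $\gamma$ and let $L$ grow, so that $\varphi_0\propto L$.

{\it The red thresholds $R^r_{\rm th}$ and $R^r_M$ are of exact order $1/L$. The blue thresholds $R^b_{\rm th}$ and $R^b_M$ stay between two positive constants. Each blue/red ratio is therefore of exact order $\varphi_0$.}

Choose transverse units with $2k=1$. Without the pump, $i\partial_zB=HB$, where $H=-\nabla_\perp^2-v$ for red and $H=-\nabla_\perp^2+v$ for blue. In these variables,
\begin{equation}
R_{\rm th}=\frac{2\gamma\Gamma}{|\Delta|g},\qquad g=\sup_{\|B\|=1}\int_0^L\!\langle B,vB\rangle\,dz,\label{g}
\end{equation}
with the supremum taken over solutions.

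The threshold of a cloud never exceeds that of one of its sections. This is clear for $R_{\rm th}$. It holds for $R_M$ because, when $x\ge0$, the propagator of each section is invertible and reduces no norm. A section of fixed length tends to a uniform cylinder as $L\to\infty$, so the blue thresholds are bounded above. The red thresholds are at least of order $1/L$, since $\eta\le1$ and $P_M\ge M$. Two bounds remain.

{\it Red upper bound.} Take a closed interval $J$ of $s$ on which $\int v\,d^2\rho>0$. Every attractive well binds in two dimensions \cite{simon}. On $J$, therefore, $H$ has a simple isolated ground energy $\epsilon(s)$, with a real normalized eigenfunction $u(s)$ that is Lipschitz in $s$. Put $\bar v=\langle u,vu\rangle$ and $I=\int_J\bar v\,ds>0$.

We follow the usual adiabatic argument \cite{kato50}. Set $R=p\gamma\Gamma/(|\Delta|L)$ with $p\ge0$ fixed, take $\omega=0$, and launch $B=u$ at the start of $J$. After removing a phase,
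\[
\partial_sB=-iL(H-\epsilon)B+pvB,
\]
so $\|B\|$ is bounded independently of $L$. The amplitude $a=\langle u,B\rangle$ obeys $a'=p\bar va+\langle\chi,B\rangle$, where $\chi=u'+p(v-\bar v)u$ is orthogonal to $u$. Hence $\chi=(H-\epsilon)\theta$, with $\theta(s)$ bounded in the Sobolev space $H^2$. For smooth $\theta$,
\[
\langle(H-\epsilon)\theta,B\rangle=\frac iL\big[\langle\theta,B\rangle'-\langle\theta',B\rangle-p\langle\theta,vB\rangle\big],
\]
whose integral over any subinterval is $O(1/L)$. Approximating $\theta$ by smooth functions in $L^1(J;H^2)$ shows that $\int\langle\chi,B\rangle ds\to0$ uniformly. Thus $a\to\exp(p\int\bar v\,ds)$ uniformly on $J$.

For $p=0$ this forces $B\to u$, so $\liminf g/L\ge I$. For $p>M/I$ the gain eventually exceeds $e^M$. Consequently
\[
\limsup_{L\to\infty}LR^r_{\rm th}\le\frac{2\gamma\Gamma}{|\Delta|I},\quad
\limsup_{L\to\infty}LR^r_M\le\frac{M\gamma\Gamma}{|\Delta|I}.
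\]

{\it Blue lower bound.} By Eqs.~(\ref{tanh}) and (\ref{g}), it suffices to bound $g$ independently of $L$. For a $z$-independent $H$, let $r(E)$ be the resolvent $(H-E)^{-1}$ restricted to $D$, with $\im E>0$. Kato's smoothing theorem \cite{kato66} states that
\begin{equation}
\int\|e^{-iHz}b\|_{L^2(D)}^2dz\le2\sup_E\|\im r(E)\|\,\|b\|^2.\label{smooth}
\end{equation}
The response in $D$ to a source in $D$ is $-\hat r$, where $\hat r$ multiplies each Fourier component $e^{-iEz}$ by $r(E+i0)$.

The free resolvent $r_0$ has kernel $\frac i4H_0^{(1)}(\sqrt E\,|\boldsymbol\rho-\boldsymbol\rho'|)$. It is compact, is norm continuous up to the real axis for $E\ne0$, and tends to zero as $|E|\to\infty$. Near $E=0$,
\[
r_0(E)=\ell(E)\,|1\rangle\langle1|+\mathcal L+o(1).
\]
Here $\ell=-\ln(-E)/4\pi$ up to a real constant, and $\mathcal L$ has kernel $-\ln|\boldsymbol\rho-\boldsymbol\rho'|/2\pi$. Since $\re\ell\to+\infty$ while $\im\ell$ stays bounded, there is a constant $c_0$ with $\re r_0\ge-c_0$ and $\|\im r_0\|\le c_0$.

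First consider a section on which $v\le1/(2c_0)$, such as a tip of the cloud. There $\sqrt vB=\sqrt vB_0-\sqrt v\,\hat r_0vB$, with $B_0$ the free solution. Take the real part of the inner product with $\sqrt vB$ over the section. This gives $\|\sqrt vB\|\le2\|\sqrt vB_0\|$. By Eq.~(\ref{smooth}), the section contributes at most $4$ to $g$, whatever its length.

Next fix $s_0$ with $v_0=v(\cdot,s_0)\ne0$, and take $H=-\nabla_\perp^2+v_0$. We claim that $c_1=\sup_E\|r(E)\|$ is finite. Otherwise there are unit vectors $\psi_m\in L^2(D)$ and sources $F_m\to0$ with
\[
\psi_m=r_0(E_m)q_m,\qquad q_m=F_m-v_0\psi_m.
\]
The $E_m$ are bounded, so we may assume $E_m\to E$.

If $E\ne0$, compactness gives a nonzero limit $\psi=-r_0(E)v_0\psi$. For $E\notin[0,\infty)$ it extends to an eigenfunction, contradicting $H\ge0$. For $E>0$ it extends to a purely outgoing wave with zero flux, which vanishes by Rellich's lemma and unique continuation \cite{colton}.

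If $E=0$, then $\ell(E_m)\int q_m$ is bounded. A subsequence converges in norm to $\psi={\rm const}-\mathcal Lv_0\psi$, with $\int v_0\psi=0$. This extends to a bounded solution of $H\psi=0$ with $\nabla\psi=O(\rho^{-2})$. Integration by parts gives $\int(|\nabla\psi|^2+v_0|\psi|^2)=0$, so again $\psi=0$. This proves the claim.

On a section where $|v-v_0|\le1/(2c_1)$, write $B=B_0-\hat r(v-v_0)B$, with $B_0$ now evolving under $v_0$. With norms taken over $D$ and the section, $\|B\|^2\le4\|B_0\|^2\le8c_1$.

Every $s_0\in[0,1]$ has a neighborhood of one of these two kinds. Finitely many of them, chosen independently of $L$, cover $[0,1]$. Adding their contributions bounds $g$ and completes the proof.

{\it 6. Experiment.\;}
Reference~\cite{exp} used a side pump. One of its data sets has $5\times10^4$ $^{87}$Rb atoms, aspect ratio 9, and $|\Delta|/2\pi=3$~GHz. For illustration, assume a Thomas-Fermi cloud with peak density $10^{14}$~cm$^{-3}$, and take $\sigma=\lambda^2/\pi$ for linear polarization on the D2 line. Then $d_0\approx750$ and $\varphi_0\approx0.38$.

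Within Eq.~(\ref{model}), the thresholds then differ by a factor below $1.3$. A blue pump $1.7$ times stronger must scatter at least as many atoms as the red one during the initial stage. This can be tested without knowing $\gamma$. A violation would require physics outside Eq.~(\ref{model}), such as the collisional decoherence of Refs.~\cite{kampel,luo}. Our results do not cover the later nonlinear stage, and we do not claim that the constants in Eqs.~(\ref{main}) and (\ref{finite}) are optimal.

{\it Conclusion.\;}
Propagation of the generated light can break the red/blue symmetry during the initial growth, as Ref.~\cite{reply} maintained, but it does so through refraction combined with diffraction. The phase shift $\varphi_0$ limits the effect for every cloud shape. In a long condensate the red threshold falls inversely with the optical density, the dependence expected from rate equations \cite{comment}, while the blue threshold stops falling. For $\varphi_0$ well below one radian, linear propagation can only shift the required pump by a modest factor.

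\begin{thebibliography}{99}
\bibitem{compact} Let $T_0$ be $T$ at $\varphi=0$. Its restriction to transverse energies below $E_c$ is Hilbert-Schmidt. For the remainder, Eq.~(\ref{smooth}) holds with the supremum over real $E\ge E_c$ only, so its norm tends to zero as $E_c\to\infty$. Hence $T_0$ is compact, and so are $T=(1-i\varphi K_0)^{-1}T_0$ and $S-1=\kappa T_0^\dagger(1-\kappa K_0)^{-1}T_0$. In particular, $\|S\|$ is attained whenever it exceeds one.
\bibitem{envelope} Both $\eta$ and $\ln P_M$ are extrema of families of smooth functions of $\varphi$ with uniformly bounded derivatives. They are therefore Lipschitz. At almost every $\varphi$ their derivative exists and equals that of any member attaining the extremum, which suffices for integration.
\end{thebibliography}

\end{document}
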